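\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[hidelinks]{hyperref}

\newcommand{\rca}{\mathsf{RCA}_0}
\newcommand{\aca}{\mathsf{ACA}_0}
\newcommand{\wkl}{\mathsf{WKL}_0}
\newcommand{\rt}{\mathsf{RT}}
\newcommand{\tto}{\mathsf{TT}}
\newcommand{\er}{\mathsf{ER}}
\newcommand{\Psf}{\mathsf{P}}
\newcommand{\Ccal}{\mathcal{C}}
\newcommand{\Fcal}{\mathcal{F}}
\newcommand{\Qcal}{\mathcal{Q}}
\newcommand{\uh}{{\upharpoonright}}
\renewcommand{\setminus}{\smallsetminus}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}

\begin{document}

\title[The tree theorem for pairs and hyperimmunity]{The tree theorem for pairs and hyperimmunity\\ in reverse mathematics}
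\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Patey proved that the tree theorem for pairs ($\tto^2_2$) does not follow over $\rca$
from Ramsey's theorem for pairs ($\rt^2_2$) and weak K\"onig's lemma ($\wkl$).
We give a short, self-contained proof in which ordinary hyperimmunity replaces his
fairness property. Given countably many hyperimmune functions, a computable instance of
$\rt^2_2$ has two solutions such that each function stays hyperimmune relative to one of
them. For a suitable instance of $\tto^2_2$ and suitable functions, no finite number of
solutions achieves this. The difference yields an $\omega$-model separating the principles.
The same proof separates $\rt^2_2 \wedge \wkl$ from the Erd\H{o}s--Rado theorem on the rationals.
\end{abstract}

\maketitle

\section{Introduction}

A partition theorem promises a monochromatic copy of some structure, and one expects
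richer structures to have copies that are harder to find. Ramsey's theorem promises a copy
of the integers, and the tree theorem a copy of the full binary tree. For colorings of pairs,
Patey~\cite{PateyTree} confirmed the expectation in the sense of \emph{reverse mathematics}.
The purpose of this paper is to give a simpler proof of his theorem.

Reverse mathematics compares theorems by asking which implications between them are provable
in $\rca$, a weak fragment of second-order arithmetic that corresponds roughly to computable
mathematics. Two standard extensions are $\wkl$, which provides a path through each infinite
binary tree, and $\aca$, which provides all arithmetically definable sets.
Background can be found in~\cite{Simpson}.

\subsection{Ramsey's theorem}

\begin{definition}[Ramsey's theorem for pairs]
Let $f : [\omega]^2 \to 2$. A set $H$ is \emph{$f$-homogeneous for color~$i$} if $f(x,y) = i$
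for all $x < y$ in~$H$. The principle $\rt^2_2$ asserts that each such $f$ has an infinite
homogeneous set.
\end{definition}

This principle implies neither $\aca$, by Seetapun~\cite{Seetapun}, nor $\wkl$, by Liu~\cite{Liu}.
It is usually studied through its decomposition into a cohesive and a stable part~\cite{CJS},
which we shall not need.

\subsection{The tree theorem}

\begin{definition}[Tree theorem for pairs]
A \emph{copy} is a set $S \subseteq 2^{<\omega}$ such that $(S,\preceq)$ is isomorphic to
$(2^{<\omega},\preceq)$, where $\preceq$ is the prefix order. Let $\chi$ give a color
$\chi(\sigma,\tau) < 2$ to each pair of strings $\sigma \prec \tau$. A copy is
\emph{$\chi$-homogeneous} if all its comparable pairs have the same color.
The principle $\tto^2_2$ asserts that each such $\chi$ has a homogeneous copy.
\end{definition}

Chubb, Hirst and McNicholl~\cite{CHM} established the implications
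$\aca \to \tto^2_2 \to \rt^2_2$. Dzhafarov and Patey~\cite{DP} showed that the first is strict.
Strictness of the second was a question of Montalb\'an~\cite{Montalban}, which Patey settled as follows.

\begin{theorem}[Main result; Patey~\cite{PateyTree}]\label{thm:main}
There is an $\omega$-model of $\rca + \rt^2_2 + \wkl$ in which $\tto^2_2$ fails.
In particular, $\rca \nvdash (\rt^2_2 \wedge \wkl) \to \tto^2_2$.
\end{theorem}

The original proof follows the method of Lerman, Solomon and Towsner~\cite{LST}.
It defines a hierarchy of $n$-fairness properties in terms of $m$-by-$2^nm$ matrices of strings,
valuations and essential $\Sigma^0_1$ formulas. It then proves preservation theorems for $\wkl$,
for cohesiveness and for the pigeonhole principle, the last of which raises~$n$.
A second proof that $\rt^2_2$ does not imply $\tto^2_2$ is due to Dzhafarov and
Patey~\cite[Section~5]{DP}. They derive the stable form of the Erd\H{o}s--Rado theorem from the tree
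theorem and separate it from~$\rt^2_2$, a separation that the fairness argument of Frittaion
and Patey~\cite{FP} had left open. Our proof needs neither fairness nor a passage through the
rationals. It also gives the latter separation with one more paragraph (Theorem~\ref{thm:er}).

\subsection{Separating principles with hyperimmunity}

An $\omega$-model of $\rca$ is given by a \emph{Turing ideal}, a non-empty family of sets closed
under $\oplus$ and downward under~$\leq_T$. We build one by adding solutions one at a time, while
maintaining a property that excludes all solutions to a fixed computable instance of~$\tto^2_2$.

Our instance comes with one hyperimmune function for each clopen set. A homogeneous copy destroys
the hyperimmunity attached to every clopen set that splits it. The property we maintain is that
\emph{any finitely many copies are split by a single clopen set whose function is still hyperimmune}.
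It survives an application of $\rt^2_2$, because the hyperimmunities can be shared between two
solutions, and the union of two finite families of copies is finite.
Thus the forcing never mentions the tree coloring, and the only combinatorial fact needed about
copies is that they have infinitely many branches.

The new ingredients are this instance and this property. The other ingredients are adapted from
earlier work. The forcing in Theorem~\ref{thm:two} is Seetapun's argument~\cite{Seetapun} in
Mathias form; see also~\cite{CJS,DJ}. Patey applied such forcing to hyperimmunity. He showed that
$\rt^2_2$ preserves one hyperimmunity but not two~\cite{PateyIterative}, and counted how many out
of finitely many can be kept~\cite[Section~3]{PateyWeakness}. Theorem~\ref{thm:two} is a variant of
these results for countable families, and Lemma~\ref{lem:g} is the usual construction of a partition
whose parts have hyperimmune complements. The idea of defeating finitely many copies by coloring
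disjoint cones appears in~\cite{CGM,PateyTree}, and we pass from a $\Delta^0_2$ partition to a coloring
of pairs as in~\cite{PateyTree}. Apart from the description of $\omega$-models above, the only result
we quote without proof is the limit lemma~\cite{Shoenfield}: each $\emptyset'$-computable set is the
pointwise limit of a uniformly computable sequence of sets.

\subsection{Definitions and notation}

\emph{Strings, sets}.
Sets are identified with their characteristic functions, and $|\sigma|$ is the length of the
string~$\sigma$. A set of binary strings is \emph{clopen} if it consists of all extensions of the members
of some finite set of strings. We fix a uniformly computable list $R_0, R_1, \dots$ of the clopen sets.
A \emph{branch} of $S \subseteq 2^{<\omega}$ is a sequence $P \in 2^\omega$ with infinitely many
prefixes in~$S$.

\emph{Functions}.
The Turing functionals are $\Phi_0, \Phi_1, \dots$. A function $u$ \emph{majorizes}
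$h : \omega \to \omega$ if $u$ is total and $u(n) \geq h(n)$ for all~$n$. We call $h$
\emph{$Z$-hyperimmune} if no $Z$-computable function majorizes it, and \emph{hyperimmune}
if this holds for $Z = \emptyset$.

\section{Partitioning trees by clopen sets}\label{sect:partition}

We begin by constructing the instance of~$\tto^2_2$.

\begin{definition}[Split]
A set $R$ \emph{splits} a set $S$ if $S \cap R$ and $S \setminus R$ are both infinite.
\end{definition}

\begin{lemma}\label{lem:split}
For any copies $S_0, \dots, S_{m-1}$, some clopen set splits all of them.
\end{lemma}
\begin{proof}
An isomorphism from $2^{<\omega}$ onto a copy sends distinct paths to distinct branches,
so each copy has infinitely many branches. Choose branches $P_j, Q_j$ of~$S_j$, for $j < m$,
so that these $2m$ sequences are distinct. Take $\ell$ such that their prefixes of length~$\ell$
are distinct, and let $R$ consist of the extensions of $P_0 \uh \ell, \dots, P_{m-1} \uh \ell$.
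Then $R$ contains almost every prefix of~$P_j$ and no prefix of~$Q_j$, so it splits~$S_j$.
\end{proof}

Each level of the tree will be colored according to a single clopen set. The next lemma
chooses these sets so that each of them is used on very long intervals of levels.

\begin{lemma}\label{lem:g}
There is a $\emptyset'$-computable $g : \omega \to \omega$ such that, for each~$k$, the function
\[
h_k(n) = \min \{ \ell \geq n : g(\ell) \neq k \}
\]
is total and hyperimmune.
\end{lemma}
\begin{proof}
We define $g$ by finite extensions. Suppose that its domain is $[0,n)$ when stage $\langle e,k \rangle$
begins. Using $\emptyset'$, let $b = \Phi_e(n)$ if this computation halts, and $b = 0$ otherwise.
Give $g$ the value $k$ on $[n,n+b]$. In the end $g$ takes each value infinitely often, so each $h_k$ is
total. Stage $\langle e,k \rangle$ makes $h_k(n) > b$, so $\Phi_e$ does not majorize~$h_k$.
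\end{proof}

Fix $g$ and $h_0, h_1, \dots$ from now on, and define a $\emptyset'$-computable set of strings by
\[
A(\sigma) = R_{g(|\sigma|)}(\sigma).
\]
The limit lemma gives a computable $\{0,1\}$-valued function $a$ with $A(\sigma) = \lim_s a(\sigma,s)$.
Our instance of $\tto^2_2$ is the computable coloring
\[
\chi(\sigma,\tau) = a(\sigma,|\tau|) \qquad (\sigma \prec \tau).
\]

\begin{lemma}\label{lem:kill}
If $S$ is a $\chi$-homogeneous copy and $R_k$ splits~$S$, then $h_k$ is not $S$-hyperimmune.
\end{lemma}
\begin{proof}
Let $i$ be the color of~$S$. Each $\sigma \in S$ has arbitrarily long extensions in~$S$, so $A(\sigma) = i$.
Since $R_k$ splits~$S$, infinitely many $\sigma \in S$ satisfy $R_k(\sigma) \neq i$.
Given~$n$, search $S$-computably for such a $\sigma$ with $|\sigma| \geq n$, and put $u(n) = |\sigma|$.
As $A(\sigma) \neq R_k(\sigma)$, we have $g(|\sigma|) \neq k$. Hence $h_k(n) \leq u(n)$.
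\end{proof}

\section{The splitting property}\label{sect:property}

For any set $Z$, let
\[
K(Z) = \{ k : h_k \text{ is $Z$-hyperimmune} \}.
\]
If $Y \leq_T Z$, then $K(Z) \subseteq K(Y)$.

\begin{definition}[Splitting property]\label{def:splitting}
A set $Z$ is \emph{splitting} if for each finite family of copies, there is some $k \in K(Z)$
such that $R_k$ splits every member of the family.
\end{definition}

The copies in this definition are arbitrary: they need not be computable from~$Z$.
The property is closed downward under~$\leq_T$. The empty set has it by Lemma~\ref{lem:split},
since $K(\emptyset) = \omega$.

\begin{lemma}\label{lem:union}
If $C$ is splitting and $K(C) \subseteq K(Z_0) \cup K(Z_1)$, then $Z_0$ or $Z_1$ is splitting.
\end{lemma}
\begin{proof}
Otherwise, for each $i < 2$, let $\Fcal_i$ be a finite family of copies showing that $Z_i$ is not splitting.
Some $R_k$ with $k \in K(C)$ splits every member of $\Fcal_0 \cup \Fcal_1$.
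But $k \in K(Z_i)$ for some~$i$, contrary to the choice of~$\Fcal_i$.
\end{proof}

\begin{definition}[Preservation]
Let $\Psf$ be a statement of the form ``each instance has a solution'', where both notions are arithmetic.
We say that $\Psf$ \emph{preserves splitting} if, whenever $C$ is splitting, each $C$-computable
instance has a solution $Y$ such that $Y \oplus C$ is splitting.
\end{definition}

\begin{lemma}\label{lem:model}
If $\Psf_0$ and $\Psf_1$ preserve splitting, then $\rca + \Psf_0 + \Psf_1$ has an $\omega$-model
containing only splitting sets.
\end{lemma}
\begin{proof}
We define splitting sets $\emptyset = C_0 \leq_T C_1 \leq_T \cdots$. Code triples so that
$r \leq \langle r,e,j \rangle$. At stage $s = \langle r,e,j \rangle$, if $j < 2$ and $\Phi_e^{C_r}$ is an
instance of~$\Psf_j$, choose a solution $Y$ for which $C_{s+1} = Y \oplus C_s$ is splitting.
Otherwise let $C_{s+1} = C_s$. The sets computable from some $C_s$ are splitting and form a Turing ideal,
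which contains a solution to each of its instances of $\Psf_0$ and~$\Psf_1$.
\end{proof}

\begin{theorem}\label{thm:tt}
No $\chi$-homogeneous copy is a splitting set.
\end{theorem}
\begin{proof}
If $S$ is such a copy, then by Lemma~\ref{lem:kill} no $R_k$ with $k \in K(S)$ splits~$S$.
So Definition~\ref{def:splitting} fails for the family~$\{S\}$.
\end{proof}

\section{Separating the principles}\label{sect:separating}

It remains to show that $\wkl$ and $\rt^2_2$ preserve splitting.
Theorems~\ref{thm:wkl} and~\ref{thm:two} below use nothing about $h_0, h_1, \dots$, and hold for any
countable sequence of functions. The first comes from the hyperimmune-free basis theorem,
whose classical proof we recall.

\begin{theorem}[Jockusch and Soare~\cite{JS}]\label{thm:wkl}
Each infinite $C$-computable binary tree $T$ has a path $P$ with $K(P \oplus C) = K(C)$.
Equivalently, each non-empty $\Pi^{0,C}_1$ subclass of $2^\omega$ has such a member.
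\end{theorem}
\begin{proof}
We define infinite $C$-computable trees $T = T_0 \supseteq T_1 \supseteq \cdots$. If the tree
\[
\{ \sigma \in T_e : \Phi_e^{\sigma \oplus C}(n) \text{ does not halt within $|\sigma|$ steps} \}
\]
is infinite for some~$n$, take one such tree as $T_{e+1}$. Otherwise let $T_{e+1} = T_e$.
Let $P$ be a path through every~$T_e$. In the first case $\Phi_e^{P \oplus C}$ is partial.
In the second, given~$n$, the oracle $C$ can find a level of $T_e$ on which all the computations halt,
and their largest output bounds $\Phi_e^{P \oplus C}(n)$.
So each total $(P \oplus C)$-computable function is majorized by a $C$-computable one.
\end{proof}

\begin{corollary}\label{cor:wkl}
$\wkl$ preserves splitting.
\end{corollary}
\begin{proof}
Whether a set $Z$ is splitting depends only on~$K(Z)$.
\end{proof}

A single solution to an instance of $\rt^2_2$ cannot always keep all the hyperimmunities,
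but two solutions can share them.

\begin{theorem}\label{thm:two}
For each set $C$ and each $C$-computable $f : [\omega]^2 \to 2$, there are infinite $f$-homogeneous
sets $G_0, G_1$ such that $K(C) \subseteq K(G_0 \oplus C) \cup K(G_1 \oplus C)$.
\end{theorem}
\begin{proof}
Call $X \subseteq \omega$ \emph{admissible} if it is infinite and $K(X \oplus C) = K(C)$.
If $X$ is admissible, then so is each infinite set computable from $X \oplus C$.
If some admissible set is $f$-homogeneous, we take it as both $G_0$ and~$G_1$. Assume that none is.

A \emph{condition} is a triple $(F_0,F_1,X)$ in which $F_0, F_1$ are finite, $X$ is admissible and lies
above $F_0 \cup F_1$, and for each $i < 2$,
\[
f(x,y) = i \quad \text{whenever } x \in F_i,\ y \in F_i \cup X \text{ and } x < y.
\]
A condition $(E_0,E_1,Y)$ \emph{extends} it if $Y \subseteq X$ and $F_i \subseteq E_i \subseteq F_i \cup X$
for both~$i$. A pair $(G_0,G_1)$ \emph{satisfies} it if each $G_i$ is $f$-homogeneous for color~$i$ and
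$F_i \subseteq G_i \subseteq F_i \cup X$. A condition \emph{forces} a statement if the statement holds for
all pairs satisfying the condition. Besides making both sets infinite, we must meet the following
requirement for all $k \in K(C)$ and $e_0, e_1 \in \omega$:
\[
\Qcal_{k,e_0,e_1} : \qquad \text{for some $i < 2$, the function $\Phi_{e_i}^{G_i \oplus C}$ does not majorize $h_k$.}
\]

\begin{lemma}\label{lem:progress}
For each $i < 2$, each condition $(F_0,F_1,X)$ has an extension that adds an element to~$F_i$.
\end{lemma}
\begin{proof}
For $x \in X$, let $Y_x = \{ y \in X : y > x \wedge f(x,y) = i \}$. If some $Y_x$ is infinite,
add $x$ to $F_i$ and replace $X$ by~$Y_x$. Otherwise we can repeatedly choose the least element of $X$
that exceeds all earlier choices and has color $1-i$ with each of them. This gives an infinite
$f$-homogeneous set computable from $X \oplus C$, hence admissible, contrary to our assumption.
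\end{proof}

\begin{lemma}\label{lem:force}
For all $k \in K(C)$ and $e_0, e_1 \in \omega$, each condition $(F_0,F_1,X)$ has an extension
forcing~$\Qcal_{k,e_0,e_1}$.
\end{lemma}
\begin{proof}
An \emph{$n$-witness} for a pair of sets $(Z_0,Z_1)$ consists of some $i < 2$ and a finite, possibly empty,
set $E \subseteq Z_i$ that is $f$-homogeneous for color~$i$ and such that
$\Phi_{e_i}^{(F_i \cup E) \oplus C}(n)$ halts. Let $\Ccal_n$ be the $\Pi^{0,X \oplus C}_1$ class of all
$Z_0 \oplus Z_1$ such that $(Z_0,Z_1)$ is a partition of $X$ with no $n$-witness.

\smallskip
\emph{Case 1: some $\Ccal_n$ is non-empty.}
By Theorem~\ref{thm:wkl}, it has a member $Z_0 \oplus Z_1$ with
\[
K(Z_0 \oplus Z_1 \oplus X \oplus C) = K(X \oplus C) = K(C).
\]
Some $Z_i$ is infinite, hence admissible, so $(F_0,F_1,Z_i)$ is an extension. Let $(G_0,G_1)$ satisfy it.
If $\Phi_{e_i}^{G_i \oplus C}(n)$ halted, the elements of $G_i \setminus F_i$ below the use would form an
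$n$-witness for $(Z_0,Z_1)$. So the extension forces $\Phi_{e_i}^{G_i \oplus C}$ to be partial.

\smallskip
\emph{Case 2: every $\Ccal_n$ is empty.}
By compactness, for each $n$ there is a $t$ such that each partition $(Z_0,Z_1)$ of $X \cap [0,t)$ has an
$n$-witness whose computation has running time, use and output below~$t$. Let $u(n)$ be the least such~$t$.
The function $u$ is computable from $X \oplus C$, and $k \in K(C) = K(X \oplus C)$.
So we can fix an $n$ for which $t = u(n)$ is less than~$h_k(n)$.

Each $y \in X$ with $y \geq t$ induces a partition of $X \cap [0,t)$, namely
\[
Z_i = \{ x \in X \cap [0,t) : f(x,y) = i \} \qquad (i < 2).
\]
Fix a partition that is induced by infinitely many such~$y$, and let $Y$ be the set of these~$y$.
It is computable from $X \oplus C$, hence admissible. Let $(i,E)$ be an $n$-witness for this partition
with use and output below~$t$. Replace $F_i$ by $F_i \cup E$ and $X$ by~$Y$. The result is a condition,
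since $E \subseteq X$ is homogeneous for color~$i$ and $f(x,y) = i$ for all $x \in E$ and $y \in Y$.
If $(G_0,G_1)$ satisfies it, then $G_i$ agrees with $F_i \cup E$ below~$t$, and so
$\Phi_{e_i}^{G_i \oplus C}(n) < t < h_k(n)$.
\end{proof}

Starting from $(\emptyset,\emptyset,\omega)$, take successive extensions $(F_{0,s},F_{1,s},X_s)$,
applying Lemma~\ref{lem:progress} infinitely often for each~$i$, and Lemma~\ref{lem:force} once for each
of the countably many requirements. The sets $G_i = \bigcup_s F_{i,s}$ are infinite, and the pair
$(G_0,G_1)$ satisfies every condition in the sequence. If some $k \in K(C)$ belonged to neither
$K(G_0 \oplus C)$ nor $K(G_1 \oplus C)$, there would be indices $e_0, e_1$ such that both functions
$\Phi_{e_i}^{G_i \oplus C}$ majorize~$h_k$. This contradicts $\Qcal_{k,e_0,e_1}$, and
Theorem~\ref{thm:two} is proved.
\end{proof}

\begin{corollary}\label{cor:rt}
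$\rt^2_2$ preserves splitting.
\end{corollary}
\begin{proof}
Apply Lemma~\ref{lem:union} to the sets $G_0 \oplus C$ and $G_1 \oplus C$ given by Theorem~\ref{thm:two}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Corollaries~\ref{cor:wkl} and~\ref{cor:rt} and Lemma~\ref{lem:model} give an $\omega$-model of
$\rca + \rt^2_2 + \wkl$ containing only splitting sets. It contains the computable coloring~$\chi$,
and by Theorem~\ref{thm:tt} it contains no $\chi$-homogeneous copy.
\end{proof}

The proof of the main result is now complete. We end the section by showing that the argument also
covers the separation used in~\cite{DP}. The Erd\H{o}s--Rado theorem $\er^2_2$ asserts that each
coloring $[\mathbb{Q}]^2 \to 2$ has an infinite homogeneous set of color~$0$ or an infinite, densely ordered
homogeneous set of color~$1$. A coloring is \emph{stable} if, for each~$x$, all but finitely many pairs
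containing $x$ have the same color.

\begin{theorem}[cf.\ Dzhafarov and Patey {\cite[Section~5]{DP}}]\label{thm:er}
There is an $\omega$-model of $\rca + \rt^2_2 + \wkl$ in which $\er^2_2$ fails for a computable stable coloring.
\end{theorem}
\begin{proof}
Let $|x|$ be the position of $x$ in a computable one-to-one listing of~$\mathbb{Q}$, and let
$R_0, R_1, \dots$ now list the finite unions of open intervals of $\mathbb{Q}$ with endpoints in
$\mathbb{Q} \cup \{\pm\infty\}$. Put $A(x) = R_{g(|x|)}(x)$, let $a$ be a computable approximation to~$A$,
and put $\chi(x,y) = a(x,|y|)$ for $|x| < |y|$. This coloring is computable and stable.
A \emph{candidate} is a pair $(S,i)$ where $i < 2$ and $S \subseteq \mathbb{Q}$ is infinite, and densely
ordered if $i = 1$. Say that $R$ \emph{defeats} $(S,i)$ if $R(x) \neq i$ for infinitely many $x \in S$.
If $S$ is $\chi$-homogeneous for color~$i$ and $R_k$ defeats $(S,i)$, then $k \notin K(S)$ by the proof of
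Lemma~\ref{lem:kill}.

Any finitely many candidates are defeated by a single~$R_k$. Indeed, choose an accumulation point in
$[-\infty,+\infty]$ for each candidate of color~$0$, and let $U$ be the finite set of these points.
A candidate of color~$1$ has infinitely many accumulation points, so it has one outside~$U$.
Choose one for each such candidate, forming a finite set~$V$. Now take an $R_k$ that contains all rationals
near $U$ and none near~$V$. This replaces Lemma~\ref{lem:split}. Section~\ref{sect:property} and the
proof of Theorem~\ref{thm:main} then apply with ``candidate'' for ``copy'' and ``defeats'' for ``splits''.
\end{proof}

\section{Questions}

The three questions that close~\cite{PateyTree} were answered in~\cite{DP}: the tree theorem for singletons
has strong cone avoidance, and $\tto^2_2$ has cone avoidance and so does not imply~$\aca$.

Like the coloring in~\cite{PateyTree}, the coloring $\chi$ of Section~\ref{sect:partition} is
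\emph{1-stable} in the sense of Dzhafarov, Hirst and Lakins~\cite{DHL}: for each~$\sigma$, the color
$\chi(\sigma,\tau)$ is the same for all sufficiently long $\tau \succ \sigma$. Our argument therefore says
nothing about the additional strength of unstable colorings, and we do not know the answer to the following.

\begin{question}
Is $\tto^2_2$ provable in $\rca + \rt^2_2 + \wkl$ from its restriction to 1-stable colorings?
\end{question}

\begin{thebibliography}{99}

\bibitem{CJS} P.~A. Cholak, C.~G. Jockusch and T.~A. Slaman,
\emph{On the strength of Ramsey's theorem for pairs}, J. Symbolic Logic 66 (2001), 1--55.

\bibitem{CHM} J.~Chubb, J.~L. Hirst and T.~H. McNicholl,
\emph{Reverse mathematics, computability, and partitions of trees}, J. Symbolic Logic 74 (2009), 201--215.

\bibitem{CGM} J.~Corduan, M.~J. Groszek and J.~R. Mileti,
\emph{Reverse mathematics and Ramsey's property for trees}, J. Symbolic Logic 75 (2010), 945--954.

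\bibitem{DHL} D.~D. Dzhafarov, J.~L. Hirst and T.~J. Lakins,
\emph{Ramsey's theorem for trees: the polarized tree theorem and notions of stability},
Arch. Math. Logic 49 (2010), 399--415.

\bibitem{DJ} D.~D. Dzhafarov and C.~G. Jockusch,
\emph{Ramsey's theorem and cone avoidance}, J. Symbolic Logic 74 (2009), 557--578.

\bibitem{DP} D.~D. Dzhafarov and L.~Patey,
\emph{Coloring trees in reverse mathematics}, Adv. Math. 318 (2017), 497--514. arXiv:1609.02627.

\bibitem{FP} E.~Frittaion and L.~Patey,
\emph{Coloring the rationals in reverse mathematics}, Computability 6 (2017), 319--331. arXiv:1508.00752.

\bibitem{JS} C.~G. Jockusch and R.~I. Soare,
\emph{$\Pi^0_1$ classes and degrees of theories}, Trans. Amer. Math. Soc. 173 (1972), 33--56.

\bibitem{LST} M.~Lerman, R.~Solomon and H.~Towsner,
\emph{Separating principles below Ramsey's theorem for pairs}, J. Math. Log. 13 (2013), 1350007.

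\bibitem{Liu} J.~Liu,
\emph{$\rt^2_2$ does not imply $\wkl$}, J. Symbolic Logic 77 (2012), 609--620.

\bibitem{Montalban} A.~Montalb\'an,
\emph{Open questions in reverse mathematics}, Bull. Symbolic Logic 17 (2011), 431--454.

\bibitem{PateyTree} L.~Patey,
\emph{The strength of the tree theorem for pairs in reverse mathematics},
J. Symbolic Logic 81 (2016), 1481--1499. arXiv:1505.01057.

\bibitem{PateyWeakness} L.~Patey,
\emph{The weakness of being cohesive, thin or free in reverse mathematics},
Israel J. Math. 216 (2016), 905--955. arXiv:1502.03709.

\bibitem{PateyIterative} L.~Patey,
\emph{Iterative forcing and hyperimmunity in reverse mathematics},
Computability 6 (2017), 209--221. arXiv:1501.07709.

\bibitem{Seetapun} D.~Seetapun and T.~A. Slaman,
\emph{On the strength of Ramsey's theorem}, Notre Dame J. Formal Logic 36 (1995), 570--582.

\bibitem{Shoenfield} J.~R. Shoenfield,
\emph{On degrees of unsolvability}, Ann. of Math. 69 (1959), 644--653.

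\bibitem{Simpson} S.~G. Simpson,
\emph{Subsystems of Second Order Arithmetic}, 2nd ed., Cambridge University Press, 2009.

\end{thebibliography}

\end{document}
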